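\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{earlier}[theorem]{Earlier results}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Floc}{F^+_{\rm loc}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\fin}{\hfill$\Diamond$}

\begin{document}
\title{A short proof of the escape criterion\\ for long-range $n$-body scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\'ejoz, Knauf and Montgomery showed that, for $n$ particles with pair potentials of order $\cO(r^{-\alpha})$, $\alpha>0$, three explicit inequalities define a forward invariant region which is entered by exactly those orbits whose asymptotic velocities are pairwise distinct. We give a short proof, for their region and their constants. Escape is obtained first, without invariance, by projecting each relative velocity on a fixed direction. Invariance reduces to three one-line inequalities. We also shorten the path from this criterion to the integrability of the free region, for every $\alpha>0$, and to the M\o ller and Dollard-M\o ller conjugacies.
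\end{abstract}

\tableofcontents

%----------------------------------------------------
\section{Results and set-up}
%----------------------------------------------------

\subsection{Main results}

Among the motions of $n$ particles whose interaction decays with distance, the simplest are those in which all particles fly apart with distinct limiting velocities. {\sc F\'ejoz}, {\sc Knauf} and {\sc Montgomery} \cite{FKM} found that such a motion can be recognized at a finite time, by three explicit inequalities. This is their main theorem, restated as Theorem~\ref{thm:main} below. Our purpose is to give a simpler proof of it, which is contained in Section~\ref{sec:free}.

Sections~\ref{sec:velocity} and~\ref{sec:moeller} do the same for the consequences drawn in \cite{FKM}, namely Theorems~\ref{thm:velocity} and~\ref{thm:moeller}. No result from \cite{FKM} or from scattering theory is assumed. Section~\ref{sec:free} needs only calculus and the basic theory of differential equations. The later sections also use Gronwall's inequality, the contraction principle and the inverse function theorem.

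\subsection{Notation for the dynamics and the decay of the potential}

Let $n\ge2$ particles have positions $q=(q_1,\dots,q_n)\in\bR^{dn}$, masses $m_i>0$, velocities $v=\dot q$ and momenta $p=\cM v$, where $\cM$ is the mass matrix. They move according to
\[
\ddot q=X(q):=-\cM^{-1}\nabla V(q),\qquad V(q)=\sum_{i<j}V_{i,j}(q_i-q_j).
\]
We write $\Delta\subset\bR^{dn}$ for the set of vectors two of whose $n$ components coincide.

\begin{definition}
Let $\alpha>0$ and $k\ge2$. We call $V$ an \emph{$(\alpha,k)$--potential} if $V_{i,j}\in C^k(\bR^d\setminus\{0\})$ and
\[
\partial^\gamma V_{i,j}(y)=\cO\big(\|y\|^{-\alpha-|\gamma|}\big)\qquad(\|y\|\to\infty,\ |\gamma|\le k).
\]
Every such potential is called \emph{long range}, and \emph{short range} if $\alpha>1$. It is \emph{non-singular} if all $V_{i,j}$ belong to $C^k(\bR^d)$.
\end{definition}

The phase space $P$ is $T^*\bR^{dn}$ for non-singular $V$, and $T^*(\bR^{dn}\setminus\Delta)$ otherwise. The flow $\Phi_t$ on $P$ is symplectic and of class $C^{k-1}$. For non-singular $V$ it is complete, since $X$ is bounded. The size of the forces is measured by
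\[
\|V\|^{(\alpha)}:=\frac1{\min_i m_i}\ \max_{i<j}\ \sup_{y\ne0}\|y\|^{1+\alpha}\|\nabla V_{i,j}(y)\|.
\]
This is finite if $V$ is non-singular, and also if $V$ is homogeneous of degree $-\alpha$, like the Newton and Coulomb potentials.

\subsection{Asymptotic freedom}

The \emph{asymptotic velocity} of a state $x\in P$ is $v^+(x):=\lim_{t\to\infty}q(t)/t$, provided that the solution through $x$ exists for all $t\ge0$ and that the limit exists. The \emph{free region} $F^+$ consists of the states for which $v^+(x)$ exists and lies outside $\Delta$.

The letters $e,f,g$ will denote pairs $(i,j)$ with $i<j$. We set
\[
r_e:=q_i-q_j,\qquad q_e:=\|r_e\|,\qquad v_e:=\|\dot r_e\|,\qquad \omega_e:=v_e/q_e,
\]
and let $\theta_e$ be the angle between $r_e$ and $\dot r_e$. The extrema $q_{\min}$, $q_{\max}$ and $v_{\min}$ are taken over all pairs.

\begin{definition}[{\cite[Definition 1.9]{FKM}}]
Given $\alpha,\delta,C>0$, the \emph{finally free region} $\Floc$ is the open set of states at which no $q_e$ or $v_e$ vanishes and, for all $e$ and $f$,
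\begin{equation}\label{eq:Floc}
v_{\min}^2>C\,\frac{q_{\max}}{q_{\min}^{1+\alpha}},\qquad
\cos\theta_e>1-\delta,\qquad
\omega_f<(1+2\delta)\,\omega_e .
\end{equation}
\end{definition}

\begin{theorem}[Escape criterion; {\cite[Theorems 1.10 and 2.2]{FKM}}]\label{thm:main}
Let $V$ be an $(\alpha,2)$--potential with $\|V\|^{(\alpha)}<\infty$, and let $\delta,C>0$ satisfy
\begin{equation}\label{eq:constants}
\delta\le\min\Big(\frac{\alpha}{4+\alpha},\frac15\Big),\qquad C\ge 8n\|V\|^{(\alpha)}/\delta .
\end{equation}
\begin{enumerate}
\item $\Floc$ is forward invariant.
\item $\Floc\subseteq F^+$.
\item The forward orbit of every state in $F^+$ enters $\Floc$.
\item For initial states in $\Floc$, all pairs $e$ and all $t\ge0$,
\begin{equation}\label{eq:propagation}
\tfrac12\,v_e(0)\,t\le q_e(t)-q_e(0)\le\tfrac54\,v_e(0)\,t .
\end{equation}
\item $\partial\Floc$ is a global $C^0$ surface of section for $F^+$. That is, it lies in $F^+$, and each orbit in $F^+$ meets it exactly once, at a time which depends continuously on the initial state.
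\end{enumerate}
\end{theorem}

\begin{remark}[The hypotheses]
The proof in \cite{FKM} is given for non-singular $V$, with the same range of $\delta$ and with $\frac32$ in place of $\frac54$. It takes $C=16dn\|V\|^{(\alpha,2)}/\delta$, where $\|V\|^{(\alpha,2)}$ is a seminorm of the second derivatives. Integrating the Hessian along rays gives $\|V\|^{(\alpha)}\le\|V\|^{(\alpha,2)}$, so this choice satisfies \eqref{eq:constants}.

Some restriction on the singularity is necessary. Take $n=2$ and $V=-q_e^{-1}-q_e^{-3}$. Whatever $\alpha,\delta,C$ are, the outgoing radial states with $v_e^2=2Cq_e^{-\alpha}$ satisfy \eqref{eq:Floc}. Their internal energy is negative for large $q_e$ if $\alpha>1$, and for small $q_e$ if $\alpha<3$, so they are not all free. Corollary~\ref{cor:general} shows that adding the inequality $q_{\min}>1$ accommodates arbitrary singularities.\fin
\end{remark}

\begin{earlier}[Escape]
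For Newton's potential, the openness of $F^+$ is due to {\sc Chazy} \cite{Cha}; see {\sc Maderna} and {\sc Venturelli} \cite[Lemma 4.1]{MV1}. Proving escape by continuous induction is classical; see {\sc Khilmi} \cite{Kh}, and {\sc Patnaik} \cite{Pa} for a refinement of his criterion.

The only earlier proof of Theorem~\ref{thm:main} known to us is the original one. It begins with invariance, using distributional derivatives of the extrema in \eqref{eq:Floc}. From invariance it derives upper and lower second order differential inequalities for $q_e^2$. These enter a continuous induction on the velocities, which is closed by a change of time and the maximization of an expression in Gamma functions.

We keep from \cite{FKM} the idea of inspecting the vector field on the boundary, the use of an induction on the velocities, and the easy argument for item~3. Two changes remove the rest. First, we bound $q_e$ from below by a \emph{linear} function of $r_e$. The induction then closes with one elementary integral, and needs neither invariance nor the third inequality in \eqref{eq:Floc}. Second, we split \eqref{eq:Floc} into finitely many smooth inequalities and take logarithms of the monomial ones. The potential then enters through the single bound \eqref{eq:slow}, and only inequalities between $\alpha$ and $\delta$ remain.\fin
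\end{earlier}

The criterion implies that $F^+$ is open, and leads to integrability on it.

\begin{theorem}[Asymptotic velocity; {\cite[Theorem 1.12]{FKM}}]\label{thm:velocity}
For every $(\alpha,k)$--potential, $v^+:F^+\to\bR^{dn}\setminus\Delta$ is a surjective $C^{k-1}$ submersion whose components are Poisson commuting first integrals. The orbits with a given asymptotic velocity $a\notin\Delta$ form an affine space over $\bR^{dn}/\bR a\cong a^\perp$.
\end{theorem}

As in \cite[Theorem 3.3]{FKM}, on which the original statement rests, the $C^k$ hypothesis includes the decay of the derivatives up to order $k$.

\begin{earlier}[Regularity and fibers]
Obtaining smooth asymptotic data from Gronwall estimates on the variational equations is the method of {\sc Gorni} and {\sc Zampieri} \cite{GZ1,GZ2} for cone potentials. For Newton's potential, {\sc Duignan} et al.\ \cite{DMMY} prove analyticity of $v^+$, and \cite[Proposition 3.4]{MV2} proves $C^1$ regularity by means of Jacobi fields. {\sc Herbst} \cite[Lemma II.2]{He} observed, for two bodies, that solutions with the same asymptotic velocity have a convergent difference. The integral equations in Lemma~\ref{lem:existence} are of a standard kind; see {\sc Simon} \cite{Sim} and {\sc Derezi\'nski} and {\sc G\'erard} \cite[Chapters 1 and 2]{DG}. For attractive homogeneous potentials of any negative degree, {\sc Wu} \cite{Wu1,Wu2} has recently parametrized the free solutions by explicit expansions.

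In \cite{FKM} the statement on fibers is deduced from the Dollard-M\o ller transformation, which is constructed there for $\alpha>1/2$, with a reference to \cite{He} for smaller exponents. We argue in the opposite order. The fibers are described directly, for all $\alpha>0$, and the bijectivity of the transformations below follows from this.\fin
\end{earlier}

\subsection{Comparison with free motion}

On $F_0:=\{(p,q)\in T^*\bR^{dn}\mid v\notin\Delta\}$ we have the free flow $\Phi^{(0)}_t(p,q)=(p,q+tv)$ and the comparison dynamics
\[
\Phi^D_t(p,q):=\big(p,\;q+tv+W(t,v)\big).
\]
If $\alpha>1$ we take $W:=0$. If $\alpha\le1$ we take the correction of {\sc Dollard} \cite{Do}, in the form used in \cite{FKM}: with $\jb s:=\sqrt{1+s^2}$,
\[
W(t,v):=\int_0^t\nabla_p\big[V(\jb s\cM^{-1}p)\big]\,ds=-\int_0^t\jb s\,X(\jb s v)\,ds .
\]
In both cases $\Phi^D_t$ is symplectic, since it adds to $q$ the gradient of a function of~$p$.

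\begin{theorem}[Conjugacy; {\cite[Theorems 1.14, 4.2.1 and 5.3.1--2]{FKM}}]\label{thm:moeller}
Let $V$ be an $(\alpha,k)$--potential with $\alpha>1/2$. Put $\ell:=k-1$ if $\alpha>1$, and $\ell:=k-2$ otherwise.
\begin{enumerate}
\item As $t\to\infty$, the maps $\Psi_t:=(\Phi^D_t)^{-1}\circ\Phi_t$ converge to a map $\Psi:F^+\to F_0$, locally uniformly together with their derivatives of order at most $\ell$.
\item $\Psi$ is injective, and $\Psi\circ\Phi_t=\Phi^{(0)}_t\circ\Psi$ wherever $\Phi_t$ is defined. Every orbit of $\Phi^{(0)}$ in $F_0$ eventually stays in the image of $\Psi$. If $V$ is non-singular, $\Psi$ is onto.
\item If $\ell\ge1$, then $\Psi$ is a $C^\ell$ symplectomorphism onto an open set, with inverse $\Omega=\lim_{t\to\infty}\Phi_{-t}\circ\Phi^D_t$.
\end{enumerate}
\end{theorem}

In particular, for non-singular short range potentials the M\o ller transformation $\Omega:F_0\to F^+$ is a $C^{k-1}$ symplectic conjugacy. Time reversal gives the corresponding statements for $t\to-\infty$.

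\subsection{Summary of notation}

\begin{tabular}{ll}
$X$, $\Phi_t$ & acceleration field and $n$-body flow\\
$r_e$, $q_e$, $v_e$ & relative position, distance and relative speed of the pair $e$\\
$\omega_e$, $\theta_e$ & the ratio $v_e/q_e$, and the angle between $r_e$ and $\dot r_e$\\
$F^+$, $\Floc$ & free region, and finally free region \eqref{eq:Floc}\\
$\Phi^{(0)}_t$, $\Phi^D_t$ & free flow and comparison dynamics on $F_0$
\end{tabular}

%----------------------------------------------------
\section{Why does freedom last?}\label{sec:free}
%----------------------------------------------------

We use the hypothesis \eqref{eq:constants} in the form $4\delta\le\alpha(1-\delta)$, $\delta\le\frac15$ and
\begin{equation}\label{eq:force}
\|\ddot q_i\|\le\tfrac18\,\delta C\,q_{\min}^{-1-\alpha},\qquad\text{hence}\qquad
\|\ddot r_e\|\le\tfrac14\,\delta C\,q_{\min}^{-1-\alpha}.
\end{equation}
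Escape requires less than \eqref{eq:Floc}.

\begin{lemma}[Escape]\label{lem:escape}
Assume \eqref{eq:constants}. If a state satisfies $v_{\min}^2q_{\min}^\alpha\ge C$ and $\cos\theta_e\ge\frac34$ for all $e$, then it lies in $F^+$ and \eqref{eq:propagation} holds.
\end{lemma}

\begin{proof}
Put $\rho:=q_{\min}(0)$ and $\nu:=v_{\min}(0)$. Consider an interval $[0,T]$ on which
\begin{equation}\label{eq:induction}
\|\dot r_e(t)-\dot r_e(0)\|\le\nu/4\qquad\text{for all }e .
\end{equation}
There $\dot r_e(t)$ has length at most $\frac54v_e(0)$, and its component in the fixed direction of $r_e(0)$ is at least $(\frac34-\frac14)v_e(0)$. Integration gives \eqref{eq:propagation} on $[0,T]$. So $q_{\min}(t)\ge\rho+\nu t/2$, and by \eqref{eq:force}
\[
\|\dot r_e(T)-\dot r_e(0)\|\le\frac{\delta C}4\int_0^\infty\frac{dt}{(\rho+\nu t/2)^{1+\alpha}}
=\frac{\delta}{2\alpha}\,\frac{C}{\nu\rho^\alpha}\le\frac\nu8 .
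\]
Hence equality in \eqref{eq:induction} is never reached, and these bounds hold as long as the solution exists. They keep it away from collisions and bound $\|\ddot q\|$ by an integrable function. So it exists for all $t\ge0$, and $\dot q$ converges. The limit equals $v^+$, and lies outside $\Delta$ by \eqref{eq:induction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Items 2 and 4} follow from the lemma, because \eqref{eq:Floc} implies $v_{\min}^2q_{\min}^\alpha>C$ and $\cos\theta_e>\frac45$.

\medskip\noindent
\emph{Item 3.} Let $q(t)/t\to a\notin\Delta$. By \eqref{eq:force}, $\ddot q$ is integrable at infinity, so $\dot q$ converges, necessarily to $a$. Thus $v_{\min}$ has a positive limit, while $q_{\max}/q_{\min}^{1+\alpha}\to0$, $\cos\theta_e\to1$ and $t\omega_e\to1$. So \eqref{eq:Floc} holds for large $t$.

\medskip\noindent
\emph{Item 1.} On the closure of $\Floc$ we have $v_{\min}^2q_{\min}^\alpha\ge C$, so no $q_e$ or $v_e$ vanishes. Near this closure the finitely many functions
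\[
G_{efg}:=\log\frac{v_e^2\,q_f^{1+\alpha}}{C\,q_g},\qquad
G_e:=\cos\theta_e-1+\delta,\qquad
G_{ef}:=\log\frac{(1+2\delta)\,\omega_e}{\omega_f}
\]
are therefore smooth, and \eqref{eq:Floc} says that they are all positive. At a point of the closure put $\omega:=\min_e\omega_e$. By \eqref{eq:force} and the first inequality in \eqref{eq:Floc},
\begin{equation}\label{eq:slow}
\frac{\|\ddot r_e\|}{v_e}\le\frac\delta4\,\frac{v_{\min}}{q_{\max}}\le\frac\delta4\,\omega .
\end{equation}
So $\log v_e$ and the unit vector $\dot r_e/v_e$ change at a rate of at most $\delta\omega/4$. On the other hand, $\log q_e$ has derivative $\omega_e\cos\theta_e$, and the derivative of $r_e/q_e$ has inner product $\omega_e\sin^2\theta_e$ with $\dot r_e/v_e$. Using $1-\delta\le\cos\theta_e\le1$ and $\omega\le\omega_e\le(1+2\delta)\omega$, we obtain
\begin{alignat*}{2}
\dot G_{efg}/\omega&\ge(1+\alpha)(1-\delta)-(1+2\delta)-\delta/2\ \ge\ \delta/2,&&\\
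\dot G_e/\omega&\ge1-(1-\delta)^2-\delta/4\ >\ 0&&\text{if }G_e=0,\\
\dot G_{ef}/\omega&\ge(1+2\delta)(1-\delta)-1-\delta/2=\delta(\tfrac12-2\delta)\ >\ 0\qquad&&\text{if }G_{ef}=0 .
\end{alignat*}
At a first exit time from $\Floc$, one of these functions would vanish with non-positive derivative. So there is no exit.

\medskip\noindent
\emph{Item 5.} By the same three inequalities, an orbit through $\partial\Floc$ is outside the closure of $\Floc$ just before, and inside $\Floc$ just after. Both are open conditions. With items 1 and 2, this shows that $\partial\Floc\subset F^+$ and that the crossing time is unique and continuous.

By item 3 it remains to exclude an orbit lying entirely in $\Floc$. Along it $G_{eee}=\log(v_e^2q_e^\alpha/C)$ is positive, and
\[
0\le\tfrac\delta4\,\tfrac{d}{dt}\log q_e\le\tfrac\delta2\,\omega\le\dot G_{eee}.
\]
So $G_{eee}$ and $\log q_e$, and hence $\log v_e$, are bounded for $t\le0$. The orbit therefore exists for all $t\le0$, with $\dot q_e\ge\frac45v_e$ bounded below by a positive constant. This contradicts $q_e>0$.
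\end{proof}

The main theorem is now proved. The remaining sections use the following consequence.

\begin{corollary}[Arbitrary singularities]\label{cor:general}
For every long range potential there are $\delta,C>0$ such that items 1--4 hold for $U:=\Floc\cap\{q_{\min}>1\}$. The set $F^+$ is open and non-empty. Each of its points has a neighborhood on which $q_{\min}(t)\ge ct$ for $t\ge T$, with common constants $c>0$ and $T\ge1$.
\end{corollary}

\begin{proof}
Cut off the $V_{i,j}$ inside the unit ball, and apply Theorem~\ref{thm:main} to the resulting non-singular potential. Its forward orbits starting in $U$ stay in $U$, by items 1 and 4. The two flows agree on $\{q_{\min}>1\}$, where every free orbit eventually stays. This proves the first claim. Hence $F^+=\bigcup_{t\ge0}\Phi_t^{-1}(U)$ is open, and it contains $(\cM a,ta)$ for $a\notin\Delta$ and large $t$. For the last claim, take a compact neighborhood which some $\Phi_t$ maps into $U$, and use \eqref{eq:propagation}.
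\end{proof}

%----------------------------------------------------
\section{Regularity and fibers of the asymptotic velocity}\label{sec:velocity}
%----------------------------------------------------

From now on $V$ is any $(\alpha,k)$--potential. For each $c>0$ we then have
\begin{equation}\label{eq:decay}
D^jX(q)=\cO(t^{-1-\alpha-j})\qquad(q_{\min}\ge ct,\ t\ge1,\ 0\le j\le k-1).
\end{equation}
For a function $h$ of time and of the initial state $x\in F^+$, we write $h=\cO_l(t^\sigma)$ if $h$ and its $x$-derivatives of order at most $l$ are $\cO(t^\sigma)$ as $t\to\infty$, locally uniformly in $x$. If $h=\cO_l(t)$ is a configuration whose mutual distances are at least $ct$ for large $t$, again locally uniformly, then
\begin{equation}\label{eq:chain}
D^jX(h)=\cO_l(t^{-1-\alpha-j})\qquad(j+l\le k-1).
\end{equation}
Indeed, in the chain rule each further derivative of $X$ gains a factor $t^{-1}$ and comes with one more factor $\cO(t)$.

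\begin{lemma}[Growth of derivatives]\label{lem:growth}
On $F^+$ we have $q=\cO_{k-1}(t)$ and $\ddot q=\cO_{k-1}(t^{-1-\alpha})$.
\end{lemma}

\begin{proof}
By \eqref{eq:chain} it suffices to prove the first estimate. Corollary~\ref{cor:general} and \eqref{eq:decay} give $\ddot q=\cO_0(t^{-1-\alpha})$, so $q=\cO_0(t)$. Let $J:=\partial_x^\gamma q$ with $1\le|\gamma|\le k-1$, and assume the estimate for lower orders. By the chain rule,
\[
\ddot J=DX(q)J+\cO_0(t^{-1-\alpha}).
\]
For $t\ge T$ put $\mu(t):=1+\|J(T)\|+\max_{[T,t]}\|\dot J\|$. Then $\|J(t)\|\le t\mu(t)$, and so
\[
\mu(t)\le\mu(T)+\text{const}\int_T^ts^{-1-\alpha}\mu(s)\,ds .
\]
By Gronwall's inequality $\mu$ is bounded, locally uniformly in $x$.
\end{proof}

The next lemma controls both the fibers of $v^+$ and the kernel of its derivative. The condition at infinity turns a second order inequality into one of first order.

\begin{lemma}[Uniqueness at infinity]\label{lem:unique}
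Suppose that $\|\ddot w\|\le c\,t^{-2-\alpha}\|w\|$ for large $t$, and that $\dot w\to0$. Then $\dot w=\cO(t^{-1-\alpha})$, so $w$ converges. If its limit is zero, then $w$ vanishes for large $t$.
\end{lemma}

\begin{proof}
Put $\mu(t):=\sup_{s\ge t}\|\dot w(s)\|$. For $s\ge t$ we have $\|w(s)\|\le\|w(t)\|+s\mu(t)$, whence
\[
\mu(t)\le\int_t^\infty\|\ddot w\|\,ds\le c\,t^{-1-\alpha}\|w(t)\|+\frac c\alpha\,t^{-\alpha}\mu(t).
\]
For large $t$ the last term is at most $\mu(t)/2$, so $\|\dot w\|\le2c\,t^{-1-\alpha}\|w\|$. Gronwall's inequality, applied in both time directions, gives $\|w(s)\|\le2\|w(t)\|$ for all sufficiently large $s$ and $t$, in either order. Both claims follow.
\end{proof}

\begin{lemma}[Existence at infinity]\label{lem:existence}
For each $a\notin\Delta$ there is a solution $q$, defined for large $t$, with asymptotic velocity $a$. For any such $q$ and any $b\in\bR^{dn}$ there is a solution $\tilde q$ with $\tilde q-q\to b$.
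\end{lemma}

\begin{proof}
Fix $0<\varepsilon<\operatorname{dist}(a,\Delta)$. For continuous $u,w:[T,\infty)\to\bR^{dn}$ consider the equations
\begin{alignat*}{2}
u(t)&=-\int_T^\infty\min(s,t)\,X\big(sa+u(s)\big)\,ds,&&\sup_t\|u(t)\|/t\le\varepsilon,\\
w(t)&=b+\int_t^\infty(s-t)\big[X(q+w)-X(q)\big](s)\,ds,\qquad&&\sup_t\|w(t)-b\|\le1 .
\end{alignat*}
Each is posed on the closed ball shown on the right, with the corresponding supremum norm. By \eqref{eq:decay}, each right hand side stays within $\cO(T^{-\alpha})$ of the center of the ball, and has Lipschitz constant $\cO\big(\int_T^\infty s\cdot s^{-2-\alpha}ds\big)=\cO(T^{-\alpha})$. For large $T$ the contraction principle applies. Differentiating twice shows that $ta+u$ and $q+w$ solve Newton's equation, and we have $\dot u\to0$ and $w\to b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:velocity}]
By Lemma~\ref{lem:growth}, $v\circ\Phi_t\to v^+$ locally in $C^{k-1}$. So $v^+$ is $C^{k-1}$, and it is constant along orbits. Its components Poisson commute because those of $v\circ\Phi_t$ do.

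For $\xi\in\ker Dv^+(x)$, Lemma~\ref{lem:unique} applies to $w(t):=D_xq(t)\,\xi$. Since $D\Phi_t$ is invertible, it shows that the linear map $\xi\mapsto\lim w\in\bR^{dn}$ is injective. Hence the kernel has dimension at most $dn$, and $v^+$ is a submersion.

Let $\cS_a$ be the set of maximal solutions with asymptotic velocity $a$, whether or not they are defined at $t=0$. It is non-empty by Lemma~\ref{lem:existence}. For $q,\tilde q\in\cS_a$, the segment from $q(t)$ to $\tilde q(t)$ lies within $o(t)$ of $ta$. By \eqref{eq:decay} and the mean value theorem, Lemma~\ref{lem:unique} applies to $\tilde q-q$. Together with Lemma~\ref{lem:existence} this shows that, for each $q\in\cS_a$,
\begin{equation}\label{eq:affine}
\cS_a\to\bR^{dn},\qquad\tilde q\mapsto\lim_{t\to\infty}\big(\tilde q(t)-q(t)\big)
\end{equation}
is a bijection. These limits are additive, so $\cS_a$ is an affine space over $\bR^{dn}$. A time shift by $s$ acts on it as the translation by $\lim_t\big(q(t+s)-q(t)\big)=sa$. The set of orbits is the quotient by these translations.
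\end{proof}

%----------------------------------------------------
\section{The M\o ller and Dollard-M\o ller conjugacies (short and long range)}\label{sec:moeller}
%----------------------------------------------------

\begin{proof}[Proof of Theorem \ref{thm:moeller}]
\emph{Item 1.} For large $t$, locally uniformly in $x$, the velocity $v(t)$ stays in a compact set disjoint from $\Delta$, and
\[
\Psi_t(x)=\big(\cM v(t),\;y(t)-W(t,v(t))\big),\qquad y:=q-tv .
\]
We know that the first component converges. By Lemma~\ref{lem:growth},
\[
\dot y=-t\ddot q=\cO_{k-1}(t^{-\alpha}).
\]
This is integrable if $\alpha>1$, which settles the short range case.

In the remaining case we may assume $\frac12<\alpha<1$, since lowering $\alpha$ from $1$ preserves the hypothesis and does not change $W$. Then $y$, and with it $z:=q-\jb tv$, is $\cO_{k-1}(t^{1-\alpha})$. By \eqref{eq:chain},
\[
X(q)-X(\jb tv)=\int_0^1DX(q-\lambda z)\,z\,d\lambda=\cO_{k-2}(t^{-1-2\alpha}).
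\]
By \eqref{eq:decay}, the $v$-derivatives of $W$ of order at most $k-1$ are $\cO(t^{1-\alpha})$, locally uniformly off $\Delta$. So $\partial_vW(t,v(t))=\cO_{k-2}(t^{1-\alpha})$, and
\begin{align*}
\frac d{dt}\big(y-W(t,v)\big)
&=-t\big[X(q)-X(\jb tv)\big]+(\jb t-t)X(\jb tv)-\partial_vW\,X(q)\\
&=\cO_{k-2}(t^{-2\alpha}).
\end{align*}
This is integrable because $2\alpha>1$.

\medskip\noindent
\emph{Item 2.} The computation above involves only large times, so
\[
b(q):=\lim_{t\to\infty}\big(q-t\dot q-W(t,\dot q)\big)
\]
exists for every $q\in\cS_a$. By Lemma~\ref{lem:unique}, the velocities of $q,\tilde q\in\cS_a$ differ by $\cO(t^{-1-\alpha})$. As $\partial_v(tv+W)=\cO(t)$, it follows that
\[
b(\tilde q)-b(q)=\lim_{t\to\infty}(\tilde q-q).
\]
By \eqref{eq:affine}, $q\mapsto(\cM a,b(q))$ is thus a bijection from $\bigcup_{a\notin\Delta}\cS_a$ to $F_0$ which turns time shifts into the free flow. The map $\Psi$ is its restriction to the solutions defined at $t=0$. Every solution is of this kind after any sufficiently large time shift, and no shift is needed if the flow is complete. This gives all the assertions.

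\medskip\noindent
\emph{Item 3.} As a local $C^1$ limit of symplectic maps, $\Psi$ is symplectic, and hence a local $C^\ell$ diffeomorphism. It is injective by item 2. Given $x\in F^+$, the map
\[
x'\mapsto x'-D\Psi(x)^{-1}\big(\Psi_t(x')-\Psi(x)\big)
\]
is a contraction of any sufficiently small closed ball about $x$, once $t$ is large. Its fixed point is $\Phi_{-t}\circ\Phi^D_t(\Psi(x))$, which therefore tends to $x$.
\end{proof}

\begin{remark}[Uniform bounds]
The orders of magnitude on $\Floc$ recorded in \cite[Theorems 3.3.2, 4.2.2 and 5.3.3]{FKM} follow by scaling. Given $x\in\Floc$, put $\nu:=v_{\min}$. Put $\rho:=1+q_{\min}$ if $V$ is non-singular, and $\rho:=q_{\min}$ if instead the bounds $\|D^jX\|\le\text{const}\cdot q_{\min}^{-1-\alpha-j}$, $j\le k-1$, hold on all of $\bR^{dn}\setminus\Delta$. Measure lengths in units of $\rho$ and velocities in units of $\nu$. By \eqref{eq:propagation}, along the orbit of $x$ we then have
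\[
D^jX(q(t))=\cO\big(\kappa\,(1+t)^{-1-\alpha-j}\big)\quad(t\ge0),\qquad\kappa:=\nu^{-2}\rho^{-\alpha}\le1/C .
\]
The induction in Lemma~\ref{lem:growth}, started at time $0$ with $1+t$ in place of $t$, bounds $\ddot q$ and its $x$-derivatives by $\cO(\kappa(1+t)^{-1-\alpha})$, uniformly in $x$. Integrating and restoring the units gives, for $|\beta|+|\gamma|\le k-1$,
\begin{align*}
\partial_p^\beta\partial_q^\gamma(v^+-v)&=\cO\big(\nu^{-1-|\beta|}\rho^{-\alpha-|\gamma|}\big),\\
\partial_p^\beta\partial_q^\gamma(b-q)&=\cO\big(\nu^{-2-|\beta|}\rho^{1-\alpha-|\gamma|}\big)\qquad\text{if }\alpha>1 .
\end{align*}
We have not tracked how the constants in these two bounds depend on $V$.\fin
\end{remark}

\end{document}
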